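\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hN}{\hat{\mathcal{N}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cLR}{\mathcal{LR}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\operatorname{trace}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
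\newtheorem{exmp}[subsection]{Example}

\begin{document}

\title{Murphy's ideals and the Kazhdan--Lusztig basis: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geck proved that Murphy's ideals in the Iwahori--Hecke algebra of $\fS_n$
are spanned by Kazhdan--Lusztig basis elements, and that each basis element
is, modulo a smaller ideal, a normalized product of two parabolic ones. We
give a short proof. By Young's rule, the norm of such a product in the
relevant matrix block is $1$ modulo $v$, and a bar-invariant element with
this property is a basis element up to sign. No positivity, cell theory or
explicit representation is used. The description of the cells and Lusztig's
properties (P1)--(P15) for $\fS_n$ are then deduced.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be the Iwahori--Hecke algebra of the symmetric group $\fS_n$ over
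$A=\Z[v,v^{-1}]$, with its Kazhdan--Lusztig basis $\{C_w\}$ \cite{KL}. For a
partition $\lambda$ of $n$, let $w_\lambda$ be the longest element of the
corresponding Young subgroup. The elements $C_{w_\mu}$ with
$\mu\trianglerighteq\lambda$ generate a two-sided ideal $\cN^\lambda$, for
which Murphy \cite{Mu1}, \cite{Mu2} found a basis indexed by pairs of
standard tableaux. The main result of Geck's paper \cite[Theorem~4.10]{Ge}
has two parts. First, $\cN^\lambda$ is spanned by the elements $C_w$ that it
contains. Second, modulo the ideals $\cN^\mu$ with
$\mu\triangleright\lambda$, each of the remaining $C_w\in\cN^\lambda$ is an
explicit scalar multiple of a product $C_xC_{z^{-1}}$ with
$C_x,C_z\in\cH C_{w_\lambda}$. From this Geck obtained the first purely
algebraic proof of Lusztig's properties (P1)--(P15) \cite[14.2]{Lu03} for
$\fS_n$.

Geck's proof works with the leading matrix coefficients of orthogonal
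representations \cite{Ge02}; see also \cite[\S 2.8]{GJ}. It needs their
integrality, which comes from Hoefsmit's matrices, their relation with left
cells, the formula for the Schur elements, and Murphy's results on Specht
modules. The other approaches known to us rest on deeper results. One can
start from the positivity theorems, as in \cite[Chap.~15]{Lu03}, or use
canonical bases of quantum groups and Schur--Weyl duality, as Blasiak
\cite{Bl} does for closely related questions. Recently, Pylyavskyy \cite{Py}
gave an elementary derivation of the cells and their order at $v=1$ for bases
on which the generators act by non-negative matrices. For the
Kazhdan--Lusztig basis, that hypothesis is itself a positivity theorem.

Our purpose is to show that Geck's theorem follows from one computation with
the bilinear form in which the standard basis is orthonormal. By Young's
rule, $C_{w_\lambda}$ has rank one in the matrix block labelled by $\lambda$.
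In that block, the norm of the normalized product of $C_x$ and $C_{z^{-1}}$
therefore splits into norms of basis elements, and so it is $1$ modulo $v$.
The product is also bar-invariant. Consequently its coordinates, modulo the
smaller ideals, are integers whose squares add up to $1$. Apart from the
elementary properties of the $C_w$, the argument needs only semisimplicity
and Young's rule. The integrality of the leading matrix coefficients, the
leading terms of the Schur elements and Murphy's basis theorem come out as
consequences.

The products in question, the induction along the dominance order and the use
of bar-invariance are taken from \cite{Ge}. Recognizing a canonical basis
element by its norm is an idea of Kashiwara \cite{Ka} and Lusztig
\cite[\S 14.2]{Lu93}, and the shape of the result is parallel to Lusztig's
refined Peter--Weyl theorem \cite[Chap.~29]{Lu93}. Projections of the $C_w$
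to matrix blocks were studied in \cite{Bl}. What we add is the combination of
the norm criterion with the rank one identity; we have not found this
argument in the literature.

Section~2 collects the standard facts that we use. Section~3 contains the two
lemmas on which everything rests, the norm criterion (Lemma~\ref{norm}) and
the rank one identity (Lemma~\ref{rankone}). In Section~4 we prove the main
result, Theorem~\ref{main}, and then check that its indexing agrees with
Geck's; Corollary~\ref{geck} is his theorem in its original form. Section~5
is not needed for that proof. It recovers the applications in \cite{Ge}: the
cells and their order, the value of the sign, the base change to the Murphy
basis, and (P1)--(P15).

\section{The Kazhdan--Lusztig basis and Young's rule}

Let $W=\fS_n$, with its set $S$ of adjacent transpositions, length function
$l$ and Bruhat order $<$. Put $\eps_w=(-1)^{l(w)}$. The algebra $\cH$ has the
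$A$-basis $\{T_w\mid w\in W\}$, where $T_xT_z=T_{xz}$ if $l(xz)=l(x)+l(z)$,
and $(T_s-v)(T_s+v^{-1})=0$ for $s\in S$. Our normalizations are those of
\cite{Ge}.

\subsection{The basis $\{C_w\}$}
The bar involution is the ring automorphism of $\cH$ with $\bar v=v^{-1}$ and
$\overline{T}_w=T_{w^{-1}}^{-1}$. Let $\flat$ be the $A$-linear
anti-automorphism with $T_w^\flat=T_{w^{-1}}$. By \cite[Theorem~1.1]{KL},
there is a unique bar-invariant element
\begin{equation}\label{kl}
C_w\in T_w+\sum_{u<w}v\Z[v]\,T_u .
\end{equation}
We have $C_w^\flat=C_{w^{-1}}$ and $C_s=T_s-v$ for $s\in S$. By
\cite[\S 2.3]{KL},
\begin{equation}\label{mult}
C_sC_w=\begin{cases}-(v+v^{-1})C_w&\text{if }sw<w,\\
C_{sw}+\sum_{su<u<w}\mu_{u,w}\,C_u&\text{if }sw>w,\end{cases}
\end{equation}
where the $\mu_{u,w}$ are integers, and $\mu_{u,w}=1$ if $u<w$ and
$l(u)=l(w)-1$. The second case of \eqref{mult} is used only in Section~5.

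\subsection{Young subgroups}
Let $\Lambda_n$ be the set of partitions of $n$, with the dominance order
$\trianglelefteq$. For $\lambda\in\Lambda_n$, let $\fS_\lambda$ be the Young
subgroup, $w_\lambda$ its longest element, and $X_\lambda$ the set of
shortest representatives of the cosets $w\fS_\lambda$. Put
\[ y_\lambda=C_{w_\lambda},\qquad a(\lambda)=l(w_\lambda),\qquad
\rho_\lambda=(-v)^{-a(\lambda)}\sum_{u\in\fS_\lambda}v^{2l(u)}.\]
The next lemma is well known; we include its proof for completeness.

\begin{lem}\label{parab}
We have $y_\lambda^2=\rho_\lambda y_\lambda$ and
$\bar\rho_\lambda=\rho_\lambda$. The elements $C_x$ with
$x\in X_\lambda w_\lambda$ form an $A$-basis of $\cH y_\lambda$. For
$d\in X_\lambda$, the difference $T_dy_\lambda-C_{dw_\lambda}$ is a
$v\Z[v]$-combination of these elements with $l(x)<l(dw_\lambda)$.
\end{lem}

\begin{proof}
Let $M$ be the left ideal of all $h=\sum h_wT_w$ with $hT_s=-v^{-1}h$ for all
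$s\in S\cap\fS_\lambda$. This condition says that $h_w=-vh_{ws}$ whenever
$ws>w$. So $M$ has the basis $\{T_dy'\mid d\in X_\lambda\}$, where
$y'=\sum_{u\in\fS_\lambda}(-v)^{a(\lambda)-l(u)}T_u$. By the right-handed
version of \eqref{mult}, each $C_{dw_\lambda}$ lies in $M$. Its coordinate at
$T_{d'}y'$ is its coefficient at $T_{d'w_\lambda}$, so by \eqref{kl} the
transition matrix is unitriangular with off-diagonal entries in $v\Z[v]$.
This gives $y_\lambda=y'$ and the last two assertions. Finally,
$y_\lambda T_u=(-v)^{-l(u)}y_\lambda$ for $u\in\fS_\lambda$. Hence
$y_\lambda^2=\rho_\lambda y_\lambda$, and $\rho_\lambda$ is bar-invariant
because $y_\lambda$ is.
\end{proof}

\subsection{Young's rule}
Let $K=\R(v)$. The algebra $\cH_K=K\otimes_A\cH$ is split semisimple. Its
irreducible representations $\fX_\mu$ are indexed by $\Lambda_n$, and the
degree $d_\mu$ of $\fX_\mu$ is the number of standard $\mu$-tableaux. We
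write $\chi_\mu$ for the character and $e_\mu$ for the central primitive
idempotent. The module $\cH_Ky_\lambda$ is induced from the sign
representation of a parabolic subalgebra. With the labelling of \cite{Ge},
Young's rule says that $\chi_\mu$ occurs in it if and only if
$\mu\trianglerighteq\lambda$, and that $\chi_\lambda$ occurs once. These are
the classical facts about $\fS_n$, carried over by specialization; see
\cite[\S 5.4, Chap.~9]{GP} and \cite[Theorem~7.2]{Mu2}. Since
$\rho_\lambda^{-1}y_\lambda$ is an idempotent, the multiplicity of $\chi_\mu$
is the rank of $\fX_\mu(y_\lambda)$. Thus
\begin{equation}\label{young}
e_\mu y_\lambda\neq0\ \Leftrightarrow\ \mu\trianglerighteq\lambda,
\qquad\text{and}\qquad \fX_\lambda(y_\lambda)\text{ has rank one}.
\end{equation}

\subsection{Murphy's ideals}
We put
\[ \cN^\lambda=\sum_{\mu\trianglerighteq\lambda}\cH y_\mu\cH,\qquad
\hN^\lambda=\sum_{\mu\triangleright\lambda}\cN^\mu.\]
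These ideals are stable under $\flat$, and \eqref{young} gives
\begin{equation}\label{blocks}
K\cN^\lambda=\bigoplus_{\mu\trianglerighteq\lambda}e_\mu\cH_K,\qquad
K\hN^\lambda=\bigoplus_{\mu\triangleright\lambda}e_\mu\cH_K .
\end{equation}
As $\flat$ permutes the blocks and preserves both sums, we have
$e_\lambda^\flat=e_\lambda$.

For a standard $\lambda$-tableau $\fs$, let $d(\fs)\in X_\lambda$ be the
permutation whose one-line notation lists the rows of $\fs$ from top to
bottom. For two such tableaux, put
\[ \tilde y_{\fs\ft}=T_{d(\fs)}\,y_\lambda\,T_{d(\ft)^{-1}}.\]
Up to units, these are the images of Murphy's basis elements under the ring
involution $v\mapsto v^{-1}$, $T_w\mapsto\eps_wT_w$. Murphy
\cite[Theorems~4.17, 4.18]{Mu2} showed that the $\tilde y_{\fs\ft}$ of shapes
$\mu\trianglerighteq\lambda$ are a basis of a two-sided ideal. That ideal
contains each $y_\mu$ with $\mu\trianglerighteq\lambda$, so it is
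$\cN^\lambda$. Hence our notation agrees with \cite{Ge}. We make no other use
of Murphy's theorem, and it is reproved in Corollary~\ref{murphy}.

\section{The trace form}

Let $\cO\subseteq K$ be the ring of rational functions without a pole at
$v=0$. We write $f\approx g$ if $f-g\in v\cO$, and use the same notation
entrywise for matrices.

\subsection{Almost orthonormality}
Let $\tau(h)$ be the coefficient of $T_1$ in $h\in\cH_K$. This is a trace
function, and $\{T_w\}$ is an orthonormal basis for the symmetric bilinear
form
\[ \langle h,k\rangle=\tau(hk^\flat);\]
see \cite[\S 8.1]{GP}. By \eqref{kl}, we have
$\langle C_x,C_z\rangle\approx\delta_{xz}$. The blocks are mutually
orthogonal, so
\[ \langle h,k\rangle=\sum_\lambda\langle h,k\rangle_\lambda,\qquad
\text{where}\quad\langle h,k\rangle_\lambda:=\langle e_\lambda h,e_\lambda
k\rangle=\tau(e_\lambda hk^\flat).\]

Suppose that $\langle b_i,b_j\rangle\approx\delta_{ij}$ and that
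$h=\sum f_ib_i$, with $f_i\in K$ not all zero. If $m$ is the least order of
an $f_i$ at $v=0$, then
\begin{equation}\label{squares}
v^{-2m}\langle h,h\rangle\approx\sum_i\bigl((v^{-m}f_i)(0)\bigr)^2,
\end{equation}
and the right-hand side is a positive real number.

\begin{lem}[Norm criterion]\label{norm}
Let $J=\bigoplus_{u\in U}AC_u$ for some $U\subseteq W$, and let $\pi$ be the
orthogonal projection of $\cH_K$ with kernel $KJ$.
\begin{itemize}
\item[(a)] For $x,z\notin U$ we have
$\langle\pi C_x,\pi C_z\rangle\approx\delta_{xz}$.
\item[(b)] If $h\in\cH$ is bar-invariant and
$\langle\pi h,\pi h\rangle\approx1$, then $h\in\pm C_w+J$ for a unique
$w\notin U$.
\end{itemize}
\end{lem}

\begin{proof}
The Gram matrix of $\{C_u\mid u\in U\}$ is $\approx$ the identity, so it is
invertible over $\cO$. In particular, $\pi$ is defined. For $x\notin U$, the
products $\langle C_x,C_u\rangle$ with $u\in U$ lie in $v\cO$. Hence
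$\pi C_x\in C_x+\sum_{u\in U}v\cO\,C_u$, which gives (a).

For (b), write $h=\sum f_xC_x$, where $f_x=\bar f_x\in A$. Then
$\pi h=\sum_{x\notin U}f_x\,\pi C_x$. By (a) and \eqref{squares}, the $f_x$
with $x\notin U$ lie in $\Z[v]$. Being bar-invariant, they are integers, and
by \eqref{squares} their squares add up to $1$.
\end{proof}

\subsection{The normalized product}
Fix $\lambda$, and write $y=y_\lambda$ and $\rho=\rho_\lambda$. For
$g,h\in\cH y$ we define
\[ g*h=\rho^{-1}gh^\flat.\]
Then $(g*h)^\flat=h*g$, and $g*(ky)=gk^\flat$ for $k\in\cH$. So the elements
$g*h$ lie in $\cH$ and span $\cH y\cH$ over $A$. Moreover,
$g*h\in\hN^\lambda$ as soon as $g$ or $h$ lies in $\hN^\lambda$.

\begin{lem}[Rank one identity]\label{rankone}
For $g,h,g',h'\in\cH y$ we have
\begin{align}
\langle y,y\rangle_\lambda\;e_\lambda(g*h)h'
&=\rho\,\langle h,h'\rangle_\lambda\;e_\lambda g,\label{action}\\
\langle y,y\rangle_\lambda\,\langle g*h,\,g'*h'\rangle_\lambda
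&=\langle g,g'\rangle_\lambda\,\langle h,h'\rangle_\lambda.\label{split}
\end{align}
\end{lem}

\begin{proof}
We have $h^\flat h'\in y\cH y$, and $\fX_\lambda(y)$ has rank one. Hence
$e_\lambda h^\flat h'=f\,e_\lambda y$ for some $f\in K$. Applying $\tau$
gives $\langle h,h'\rangle_\lambda=f\,\tau(e_\lambda y)$, while
$\langle y,y\rangle_\lambda=\rho\,\tau(e_\lambda y)$. Therefore
$\langle y,y\rangle_\lambda f=\rho\langle h,h'\rangle_\lambda$. Since
$gy=\rho g$, we also have $e_\lambda(g*h)h'=f\,e_\lambda g$, and
\eqref{action} follows. To get \eqref{split}, multiply \eqref{action} on the
right by $\rho^{-1}(g')^\flat$ and apply $\tau$.
\end{proof}

\section{The main theorem}

For $\lambda\in\Lambda_n$ we put
\[ \Omega_\lambda=\{w\in W\mid C_w\in\cN^\lambda,\ C_w\notin\hN^\lambda\},
\qquad \Gamma_\lambda=\Omega_\lambda\cap X_\lambda w_\lambda.\]
By \eqref{young} and \eqref{blocks}, we have $w_\lambda\in\Gamma_\lambda$.

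\begin{thm}\label{main}
Let $\lambda\in\Lambda_n$.
\begin{itemize}
\item[(a)] There are a bijection
$\Gamma_\lambda\times\Gamma_\lambda\to\Omega_\lambda$, $(x,z)\mapsto[x,z]$,
and signs $\eta_w=\pm1$ such that
\[ \rho_\lambda^{-1}C_xC_{z^{-1}}\in\eta_{[x,z]}\,C_{[x,z]}+\hN^\lambda.\]
\item[(b)] The ideal $\cN^\lambda$ is spanned over $A$ by the $C_w$ with
$w\in\Omega_\mu$ and $\mu\trianglerighteq\lambda$.
\item[(c)] For $w,w'\in\Omega_\lambda$ we have
$\langle C_w,C_{w'}\rangle_\lambda\approx\delta_{ww'}$.
\end{itemize}
\end{thm}

\begin{proof}
By downward induction on $\lambda$, we may assume that $J=\hN^\lambda$ is
spanned by the $C_w$ with $w\in\Omega_\mu$ and $\mu\triangleright\lambda$.
(For $\lambda=(n)$, we have $J=0$.) So Lemma~\ref{norm} applies to $J$. By
\eqref{blocks}, we have $\pi h=e_\lambda h$ for all $h\in\cN^\lambda$. Thus
Lemma~\ref{norm}(a) gives (c).

Let $x,z,x',z'\in\Gamma_\lambda$. Each of the three norms of basis elements
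in \eqref{split} is known by (c), and we obtain
\[ \langle C_x*C_z,\;C_{x'}*C_{z'}\rangle_\lambda\approx
\delta_{xx'}\,\delta_{zz'}.\]
The element $C_x*C_z=\rho_\lambda^{-1}C_xC_{z^{-1}}$ lies in $\cN^\lambda$
and is bar-invariant. By Lemma~\ref{norm}(b), it lies in $\pm C_{[x,z]}+J$
for a unique $[x,z]\in\Omega_\lambda$. The displayed relation also shows that
different pairs $(x,z)$ give different elements $[x,z]$.

By Lemma~\ref{parab}, the ideal $\cH y_\lambda\cH$ is spanned by the
$C_x*C_z$ with $x,z\in X_\lambda w_\lambda$. Such a product lies in $J$
unless $x,z\in\Gamma_\lambda$. Hence $\cN^\lambda=\cH y_\lambda\cH+J$ is
spanned by $J$ and the elements $C_{[x,z]}$. This proves (b) and the
surjectivity in (a).
\end{proof}

\begin{exmp}
Let $n=3$, $S=\{s,t\}$ and $\lambda=(2,1)$, with $w_\lambda=s$. Then
$\hN^\lambda=AC_{sts}$ and $\Gamma_\lambda=\{s,ts\}$. We find
\[ C_{ts}*C_{ts}=C_tC_sC_t=C_t+C_{sts},\]
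so $[ts,ts]=t$. The norm of this product is $\approx2$ in $\cH$, and it
becomes $\approx1$ after projecting away from $\hN^\lambda$.
\end{exmp}

\subsection{First consequences}\label{first}
Comparing ranks with \eqref{blocks} gives $|\Omega_\lambda|=d_\lambda^2$ and
$|\Gamma_\lambda|=d_\lambda$. From $C_x*y_\lambda=C_x$ and
$(g*h)^\flat=h*g$ we get
\[ [x,w_\lambda]=x,\qquad [x,z]^{-1}=[z,x],\qquad
\eta_{[x,w_\lambda]}=\eta_{[w_\lambda,x]}=1.\]
Since $\cN^{(1^n)}=\cH$, the sets $\Omega_\lambda$ cover $W$. In the sum
$\sum_\mu\langle C_w,C_w\rangle_\mu\approx1$, every non-zero term has a
positive lowest coefficient, by \eqref{squares}. So all terms lie in $\cO$,
and their constant terms are non-negative with sum $1$. By
Theorem~\ref{main}(c), the sets $\Omega_\lambda$ are therefore disjoint, and
\begin{equation}\label{conc}
\langle C_w,C_w\rangle_\lambda\approx0\qquad\text{if }w\notin\Omega_\lambda.
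\end{equation}

\subsection{Leading matrix coefficients}
It remains to compare our indexing with the one in \cite{Ge}. The Schur
element $c_\lambda$ is defined by
$\tau(e_\lambda h)=\chi_\lambda(h)/c_\lambda$. Since
$1\approx\langle y_\lambda,y_\lambda\rangle_\lambda=\rho_\lambda^2/c_\lambda$,
we have $v^{2a(\lambda)}c_\lambda\approx1$. Thus $a(\lambda)$ is the usual
$a$-invariant of $\chi_\lambda$.

Following \cite{Ge02}, call $\fX_\lambda$ \emph{orthogonal} if
$\fX_\lambda(h^\flat)=P^{-1}\fX_\lambda(h)^{\tr}P$ for all $h$, where $P$ is
diagonal with entries $P_i\in1+v\R[v]$. In this case, put
$M_\lambda=v^{a(\lambda)}\fX_\lambda$. Writing out the trace gives
\begin{equation}\label{entries}
\langle h,k\rangle_\lambda=\sum_{i,j}u_{ij}\,M_\lambda^{ij}(h)\,
M_\lambda^{ij}(k),\qquad
u_{ij}=\frac{P_i}{P_j\,v^{2a(\lambda)}c_\lambda}\approx1.
\end{equation}
As $\langle C_w,C_w\rangle_\lambda\in\cO$, the entries of $M_\lambda(C_w)$
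lie in $\cO$, by the same reasoning as in \eqref{squares}. Let $m_\lambda(w)$
be the value of this matrix at $v=0$. We have
$m_\lambda(w^{-1})=m_\lambda(w)^{\tr}$. The \emph{leading matrix
coefficients} are the entries of $\eps_wm_\lambda(w)$, and Geck's set is
\[ \fR(\lambda)=\{w\in W\mid m_\lambda(w)\neq0\}.\]
We write $E_{ij}$ for the matrix units.

\begin{prop}\label{dict}
Let $\lambda\in\Lambda_n$.
\begin{itemize}
\item[(a)] For any orthogonal $\fX_\lambda$, we have
$\fR(\lambda)=\Omega_\lambda$.
\item[(b)] Suppose also that all $m_\lambda(w)$ have integer entries. For
each $(i,j)$ there is a unique $w=\bw_\lambda(i,j)$ with
$m_\lambda^{ij}(w)\neq0$, and these elements enumerate $\fR(\lambda)$. The
indices can be ordered so that $w_\lambda=\bw_\lambda(1,1)$. Then
$\Gamma_\lambda$ consists of the elements $\bw_\lambda(i,1)$, and
\[ \bw_\lambda(i,j)=[\bw_\lambda(i,1),\bw_\lambda(j,1)].\]
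\item[(c)] There is an orthogonal $\fX_\lambda$, with rows and columns
indexed by $\Gamma_\lambda$, such that
$m_\lambda([x,z])=\eta_{[x,z]}\,\eps_{w_\lambda}E_{xz}$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{entries}, \eqref{conc} and Theorem~\ref{main}(c), we have
$m_\lambda(w)=0$ for $w\notin\Omega_\lambda$, and the $d_\lambda^2$ matrices
$m_\lambda(w)$ with $w\in\Omega_\lambda$ are orthonormal for the standard
inner product. This proves (a).

If these matrices are integral, they are the matrix units up to sign, each
occurring once. This defines $\bw_\lambda(i,j)$. The matrix
$m_\lambda(w_\lambda)$ is symmetric, so we may take it to be $\pm E_{11}$.
Since $\fX_\lambda(\hN^\lambda)=0$ and
$v^{a(\lambda)}\rho_\lambda\approx\eps_{w_\lambda}$, Theorem~\ref{main}(a)
gives
\[ m_\lambda([x,z])=\pm m_\lambda(x)\,m_\lambda(z)^{\tr}.\]
Taking $z=w_\lambda$ shows that each $x\in\Gamma_\lambda$ is some
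$\bw_\lambda(i,1)$. All $i$ occur, because $|\Gamma_\lambda|=d_\lambda$. Now
(b) follows from $E_{i1}E_{1j}=E_{ij}$.

For (c), consider the simple module $e_\lambda\cH_Ky_\lambda$. The vectors
$e_\lambda C_x$ ($x\in\Gamma_\lambda$) have Gram matrix $\approx$ the
identity, so they form a basis. By \eqref{action}, the matrix of
$v^{a(\lambda)}(C_x*C_z)$ in this basis is $\approx\eps_{w_\lambda}E_{xz}$.
Apply the Gram--Schmidt process and clear denominators. This is a base change
$\approx$ the identity, after which the Gram matrix $P$ is diagonal with
entries in $1+v\R[v]$. The resulting representation is orthogonal, because
$\langle hb,b'\rangle=\langle b,h^\flat b'\rangle$.
\end{proof}

Theorem~\ref{main} and Proposition~\ref{dict} together give the following
statement.

\begin{cor}[Geck {\cite[Theorem~4.10]{Ge}}]\label{geck}
For each $\lambda$, choose any orthogonal representation with integral
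leading matrix coefficients and $w_\lambda=\bw_\lambda(1,1)$. Write
$\bw_\lambda(i,1)=x_iw_\lambda$, where $x_i\in X_\lambda$. For
$w=\bw_\lambda(i,j)$, put
$Z_w=\rho_\lambda^{-1}C_{x_iw_\lambda}C_{w_\lambda x_j^{-1}}$. Then
\[ \eta_wC_w\in Z_w+\hN^\lambda\subseteq\cN^\lambda\quad\text{with }
\eta_w=\pm1,\qquad
\cN^\lambda=\bigoplus_{\mu\trianglerighteq\lambda}\
\bigoplus_{u\in\fR(\mu)}AC_u.\]
\end{cor}

\section{Applications to cells and to the $\ba$-function}

The pre-order $\leq_\cL$ on $W$ is generated by the condition that $C_{w'}$
occurs in $hC_w$ for some $h\in\cH$; we then have $w'\leq_\cL w$. Right
multiplication gives $\leq_\cR$, and the two together generate $\leq_\cLR$.
The classes of the associated equivalence relations $\sim_\cL$, $\sim_\cR$,
$\sim_\cLR$ are the left, right and two-sided cells.

For $u,x\in\Gamma_\lambda$, let $r_h(u,x)$ be the coefficient of $C_u$ in
$hC_x$. Since $h(C_x*C_z)=(hC_x)*C_z$, Lemma~\ref{parab} and
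Theorem~\ref{main} give
\begin{equation}\label{cellular}
\eta_{[x,z]}\,hC_{[x,z]}\equiv\sum_{u\in\Gamma_\lambda}r_h(u,x)\,
\eta_{[u,z]}\,C_{[u,z]}\quad\bmod\hN^\lambda.
\end{equation}

\begin{thm}\label{cells}
The left cells are the sets $[\Gamma_\lambda,z]$ with $z\in\Gamma_\lambda$,
and such a cell affords $\chi_\lambda$. The right cells are the sets
$[x,\Gamma_\lambda]$, and the two-sided cells are the sets $\Omega_\lambda$.
For $w\in\Omega_\lambda$ and $w'\in\Omega_\mu$ we have
\[ w'\leq_\cLR w\quad\Leftrightarrow\quad\lambda\trianglelefteq\mu.\]
If $\lambda=\mu$ and $w'\leq_\cL w$, then $w'\sim_\cL w$; likewise for
$\leq_\cR$.
\end{thm}

\begin{proof}
The implication ``$\Rightarrow$'' follows from Theorem~\ref{main}(b). Hence a
chain for $\leq_\cL$ between two elements of $\Omega_\lambda$ stays in
$\Omega_\lambda$, and by \eqref{cellular} the second index is constant along
it. For fixed $z$, the $C_{[u,z]}$ span a submodule of dimension $d_\lambda$
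in $K\cN^\lambda/K\hN^\lambda\cong e_\lambda\cH_K$, which must be simple. The
$C_{[u,z]}$ with $[u,z]\leq_\cL[x,z]$ span a non-zero submodule of it, so all
$u$ occur. This proves the assertions on left cells. Those on right cells
follow by inversion, and so $\Omega_\lambda$ is a two-sided cell.

Now let $\lambda\trianglelefteq\mu$. The $C_u$ with $u\leq_\cLR w_\lambda$
span an ideal of $\cH_K$ containing $y_\lambda$. By \eqref{young}, this ideal
contains $e_\mu y_\mu\in C_{w_\mu}+K\hN^\mu$. Hence
$w_\mu\leq_\cLR w_\lambda$.
\end{proof}

The last assertion of the theorem is due to Lusztig \cite{Lu81}, and the
description of $\leq_\cLR$ can be found in \cite{DPS}. Their first algebraic
proofs are in \cite[\S 5]{Ge}.

Let $P(w)$ and $Q(w)$ be the insertion and recording tableaux of $w$ under
the Robinson--Schensted correspondence. We use two classical facts
\cite[\S 5.1.4]{Kn}. First, $Q(w)=P(w^{-1})$. Second, permutations with the
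same recording tableau are connected by \emph{Knuth moves}
$w\leftrightarrow sw$, where $s\in S$, $sw>w$, and some $t\in S$ satisfies
$tw<w$ and $tsw>sw$. We write $\fs^*$ for the transpose of a tableau $\fs$.

\begin{thm}\label{rs}
All signs $\eta_w$ are equal to $1$. The left cells are the fibres of $Q$.
The set $\Gamma_\lambda$ consists of the elements $d(\fs)w_\lambda$, where
$\fs$ is a standard $\lambda$-tableau. For
$w=[d(\fs)w_\lambda,d(\ft)w_\lambda]$ we have $P(w)=\fs^*$ and $Q(w)=\ft^*$.
\end{thm}

\begin{proof}
Call $w\neq w'$ \emph{linked} if, for some $s,t\in S$, the element $C_{w'}$
occurs in $C_sC_w$ and $C_w$ occurs in $C_tC_{w'}$. Both coefficients are
then $1$. Indeed, we may assume $l(w)\leq l(w')$; then \eqref{mult} forces
$w'=sw>w$, and the two coefficients are $1$ and $\mu_{w,sw}=1$.

By \eqref{mult}, each Knuth move joins a linked pair. So each fibre of $Q$
lies in a left cell. There are $\sum_\lambda d_\lambda$ fibres and equally
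many left cells, so the two partitions coincide. In particular, every left
cell is connected by linked pairs. If $[x,z]$ and $[u,z]$ are linked, then by
\eqref{cellular} so are $x$ and $u$, with the same $s,t$. All four
coefficients are $1$, so $\eta_{[x,z]}=\eta_{[u,z]}$. As
$\eta_{[w_\lambda,z]}=1$, all signs are $1$.

The one-line notation of $d(\fs)w_\lambda$ lists the columns of $\fs^*$ from
left to right, each read upwards. Inserting it fills these columns in turn.
So $P(d(\fs)w_\lambda)=\fs^*$, and $Q(d(\fs)w_\lambda)=Q(w_\lambda)$. These
$d_\lambda$ elements therefore form the left cell of $w_\lambda$, which is
$[\Gamma_\lambda,w_\lambda]=\Gamma_\lambda$. Finally,
$[x,z]\sim_\cL[w_\lambda,z]=z^{-1}$ gives $Q([x,z])=P(z)$, and inversion
gives $P([x,z])=P(x)$.
\end{proof}

The description of the left cells goes back to \cite[\S 5]{KL}; see also
\cite{Ar}. The counting step above is the one in \cite[Cor.~5.6]{Ge}, and the
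signs were determined by another method in \cite[Cor.~5.11]{Ge}. We also
recover Murphy's basis theorem and the base change of \cite[Cor.~4.11]{Ge}.

\begin{cor}\label{murphy}
The $\tilde y_{\fs\ft}$ of shape $\lambda$ give an $A$-basis of
$\cN^\lambda/\hN^\lambda$. If $P(w)=\fs^*$ and $Q(w)=\ft^*$, then
\[ \tilde y_{\fs\ft}\in C_w+\sum_{u\in\Omega_\lambda}v\Z[v]\,C_u
+\hN^\lambda.\]
\end{cor}

\begin{proof}
By Lemma~\ref{parab} and Theorem~\ref{rs}, modulo $\hN^\lambda$ the elements
$T_{d(\fs)}y_\lambda$ are obtained from the $C_x$ ($x\in\Gamma_\lambda$) by a
unitriangular matrix with off-diagonal entries in $v\Z[v]$. Since
$\tilde y_{\fs\ft}=(T_{d(\fs)}y_\lambda)*(T_{d(\ft)}y_\lambda)$, the
$\tilde y_{\fs\ft}$ are obtained from the $C_{[x,z]}$ by the tensor square of
that matrix.
\end{proof}

\subsection{Lusztig's invariants}
We recall the definitions of \cite[Chap.~13, 14]{Lu03}, written in terms of
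the basis $\{C_w\}$. Let
\[ C_xC_y=\sum_z\eps_x\eps_y\eps_z\,h_{x,y,z}\,C_z,\qquad
\tau(C_z)=\eps_z\,n_z\,v^{\Delta(z)}+\text{higher powers of }v,\]
where $n_z\neq0$. Let $\ba(z)$ be the least $i\geq0$ such that
$v^ih_{x,y,z}\in\Z[v]$ for all $x,y$, and let $\gamma_{x,y,z^{-1}}$ be the
constant term of $v^{\ba(z)}h_{x,y,z}$. Put
$\cD=\{z\mid\ba(z)=\Delta(z)\}$. We shall use the fact that
$a(\lambda)=\sum_i\binom{\lambda_i}{2}$ increases strictly along the
dominance order. Reading off these invariants from leading matrix
coefficients is the method of \cite[\S 4]{GI}.

\begin{thm}\label{afun}
For $z\in\Omega_\lambda$ we have $\ba(z)=a(\lambda)\leq\Delta(z)$. Equality
holds if and only if $z^2=1$, and then $n_z=1$. We have $\gamma_{x,y,z}=1$ if
\[ (x,y,z)=([i,j],[j,k],[k,i])\quad\text{for some $\lambda$ and }
i,j,k\in\Gamma_\lambda,\]
and $\gamma_{x,y,z}=0$ otherwise.
\end{thm}

\begin{proof}
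The ring automorphism $v\mapsto-v$, $T_w\mapsto\eps_wT_w$ commutes with the
bar involution. So it multiplies $C_w$ by $\eps_w$, and it multiplies
$\rho_\lambda$ by $\eps_{w_\lambda}$. Applying it to Theorem~\ref{main}(a),
we get $\eps_{[i,j]}=\eps_i\eps_j\eps_{w_\lambda}$. We use the
representations of Proposition~\ref{dict}(c), so that
$m_\lambda([i,j])=\eps_{w_\lambda}E_{ij}$.

Let $x,y\in W$ and $z\in\Omega_\lambda$. For each $\mu$, put
$g_\mu=v^{a(\mu)}e_\mu C_xC_y$. The matrix
$M_\mu(g_\mu)=M_\mu(C_x)M_\mu(C_y)$ has entries in $\cO$. By \eqref{entries}
and \eqref{squares}, we have $g_\mu\in\sum_w\cO\,C_w$. Since
$g_\mu\in K\cN^\mu$, it involves $C_z$ only if $\mu\trianglelefteq\lambda$;
and $a(\mu)<a(\lambda)$ if $\mu\triangleleft\lambda$. Comparing coefficients
of $C_z$ in $C_xC_y=\sum_\mu v^{-a(\mu)}g_\mu$, we obtain
\[ \eps_x\eps_y\eps_z\,v^{a(\lambda)}h_{x,y,z}\approx
\langle g_\lambda,C_z\rangle\approx
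\Tr\bigl(m_\lambda(x)\,m_\lambda(y)\,m_\lambda(z^{-1})\bigr).\]
The trace vanishes unless $(x,y,z)=([i,j],[j,k],[i,k])$ with
$i,j,k\in\Gamma_\lambda$. In that case it equals
$\eps_{w_\lambda}=\eps_x\eps_y\eps_z$. This gives $\ba(z)=a(\lambda)$ and the
values of $\gamma$.

Similarly, $\tau(C_z)=\sum_{\mu\trianglerighteq\lambda}\chi_\mu(C_z)/c_\mu$,
and the term for $\mu$ lies in $v^{a(\mu)}\cO$. Hence
$v^{-a(\lambda)}\tau(C_z)\approx\Tr m_\lambda(z)$. This trace is
$\eps_{w_\lambda}=\eps_z$ if $z=[i,i]$ for some $i$, that is, if $z^2=1$. It
is $0$ otherwise.
\end{proof}

\begin{cor}[Geck {\cite[Theorem~5.10]{Ge}}]
Properties {\rm(P1)--(P15)} of \cite[14.2]{Lu03} hold for $\fS_n$, and
Lusztig's asymptotic ring is isomorphic to
$\bigoplus_\lambda M_{d_\lambda}(\Z)$.
\end{cor}

\begin{proof}
By Theorem~\ref{afun}, we have $\ba\leq\Delta$ (P1), and $\cD$ consists of
the involutions $[k,k]$ (P6), one in each left cell. The constants
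$\gamma_{x,y,z}$ are those of a sum of matrix rings. They are cyclically
symmetric (P7), and they vanish unless $x\sim_\cL y^{-1}$,
$y\sim_\cL z^{-1}$ and $z\sim_\cL x^{-1}$ (P8). For $y=[j,k]$ and $d\in\cD$,
we have $\gamma_{x,y,d}\neq0$ exactly when $x=y^{-1}$ and $d=[k,k]$, and the
value is then $1=n_d$. This gives (P2), (P3), (P5) and (P13).

By Theorem~\ref{cells}, we have $z\sim_\cLR z^{-1}$ (P14), and
$z'\leq_\cLR z$ implies $\ba(z')\geq\ba(z)$ (P4). Equality here forces $z,z'$
into the same set $\Omega_\lambda$. So if $\ba(z')=\ba(z)$, each of the
relations $z'\leq_\cL z$, $z'\leq_\cR z$, $z'\leq_\cLR z$ implies the
corresponding equivalence; these are (P9)--(P11).

Property (P12) says that $\ba(z)$ may be computed in any standard parabolic
subgroup $W_I$ containing $z$. Now $W_I$ is a product of symmetric groups,
its left cells are products of left cells, and $\ba$ and $\Delta$ are
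additive over the factors. So the left cell of $z$ in $W_I$ contains some $d$
with $d^2=1$, and the value of $\ba(z)$ in $W_I$ is $\Delta(d)$. As
$z\sim_\cL d$ also holds in $W$, the value in $W$ is $\Delta(d)$ as well.

Finally, let a breve denote the replacement of $v$ by a second indeterminate.
Property (P15) says that
\[ \sum_u\breve h_{w,x',u}\,h_{x,u,y}=\sum_uh_{x,w,u}\,\breve h_{u,x',y}
\qquad\text{if }\ba(w)=\ba(y).\]
A non-zero term on either side has $y\leq_\cLR u\leq_\cLR w$, so all three
elements lie in one set $\Omega_\lambda$. Write $w=[i,j]$ and $y=[i',j']$. By
\eqref{cellular} and its image under $\flat$, only $u=[i,j']$ contributes on
the left and only $u=[i',j]$ on the right. Both sides are equal to
$\eps_x\eps_{x'}\eps_w\eps_y\,r_{C_x}(i',i)\,\breve r_{C_{x'}^\flat}(j',j)$.
\end{proof}

\end{document}
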